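\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\H}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Stab}{Stab}

\title{Cusp densities of hyperbolic manifolds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic manifolds, cusp density, horoball packings, totally geodesic hypersurfaces}

\begin{document}

\begin{abstract}
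We extend to every dimension $n\geq4$ Adams's theorem that cusp densities of hyperbolic $3$-manifolds are dense in an interval. The interval reaches from zero to the cusp density of any noncompact arithmetic $n$-orbifold, and so, for $4\leq n\leq9$, to the best known horoball packing density. The main step finds, in a finite cover of any noncompact arithmetic manifold, an embedded totally geodesic hypersurface that runs into all of the cusps.
\end{abstract}
\maketitle

\section*{Introduction}

The cusp density $\cd(M)$ of a noncompact hyperbolic $n$-manifold of finite volume is the largest proportion of $M$ that can be filled by disjoint cusp neighborhoods. Which numbers occur is well understood only in low dimensions. B\"or\"oczky's simplicial bound $d_n(\infty)$ for horoball packings is an upper bound \cite{Bor, Kel}. Adams proved in 2002 \cite{Ada} that the cusp densities of $3$-manifolds are dense in the whole of $[0,d_3(\infty)]=[0,0.853\ldots]$, and the same was later shown for link complements \cite{AKMSSW}. In higher dimensions there is no hyperbolic Dehn filling, and only the two ends of the range have been studied. At the top, Kozma and Szirmai \cite{KS4, KS5, KS69} found dense horoball packings for $4\leq n\leq9$. At the bottom, Guo, Ma, Zang and Zheng \cite{GMZZ} attached compact blocks to one-cusped Coxeter polytopes and obtained densities decreasing to zero for $n=4,5$. To our knowledge, no interval of limits of cusp densities was known for any $n\geq4$, and for $n\geq6$ it was not known whether cusp densities can be arbitrarily small. We resolve both points.

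\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $O$ be a noncompact arithmetic hyperbolic $n$-orbifold. Every number in $[0,\cd(O)]$ is a limit of cusp densities of connected orientable hyperbolic $n$-manifolds of finite volume.
\end{theorem}

Taking for $O$ the figure-eight knot complement recovers Adams's theorem. The packings of Kozma and Szirmai are invariant under arithmetic Coxeter simplex groups, which gives the following.

\begin{corollary}
For $4\leq n\leq9$, the closure of the set of cusp densities of hyperbolic $n$-manifolds contains $[0,\delta_n]$ and is contained in $[0,d_n(\infty)]$, where
\[
\begin{array}{c|cccccc}
n&4&5&6&7&8&9\\ \hline
\delta_n&0.7164\ldots&0.5942\ldots&0.4618\ldots&0.3677\ldots&0.2887\ldots&0.2410\ldots\\
d_n(\infty)&0.7304\ldots&0.6069\ldots&0.4933\ldots&0.3944\ldots&0.3111\ldots&0.2428\ldots
\end{array}
\]
\end{corollary}

The exact supremum of the cusp densities for $n\geq4$ is a horoball packing problem, which we do not address.

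A noncompact arithmetic manifold of dimension at least five has no closed totally geodesic hypersurface, so we cannot dilute its cusps with compact blocks. Instead we insert, along totally geodesic walls, blocks that force a cusp to touch itself while it is still very small. Every cusp has to be treated, since an untreated one may expand into the room left by the others. We therefore need disjoint walls that reach all of the cusps.

\begin{theorem}\label{thm:walls}
Let $n\geq3$. Every noncompact arithmetic hyperbolic $n$-orbifold has a finite manifold cover containing an embedded, two-sided, possibly disconnected, totally geodesic hypersurface of finite volume that runs into every cusp.
\end{theorem}

Subgroup separability produces embedded hypersurfaces through one chosen cusp; see for instance \cite{Bob}. It does not directly give Theorem \ref{thm:walls}, because passing to a cover to make hypersurfaces disjoint creates new cusps that they miss.

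Section \ref{sec:prelim} fixes notation and recalls the separability results that we use. Theorem \ref{thm:walls} is proved in Section \ref{sec:walls}. The blocks are built in Section \ref{sec:blocks}, by a variant of the inbreeding construction of Agol \cite{Ago} and Belolipetsky and Thomson \cite{BT}. In Section \ref{sec:families} we glue them along graphs, in the tradition of \cite{GPS, GL}, and prove Theorem \ref{thm:main}.

\section{Preliminary}\label{sec:prelim}

\subsection{Cusp density}
Let $O=\H^n/\Gamma$ be noncompact of finite volume. Parabolic fixed points of $\Gamma$ are called \textit{cusp points}. A \textit{cusp neighborhood} is the image of a horoball, centered at a cusp point, whose distinct translates have disjoint interiors. A \textit{packing} of $O$ is a set of cusp neighborhoods with disjoint interiors. Let $\cv(O)$ be the supremum of the volumes of packings, and put $\cd(O)=\cv(O)/\vol(O)$. Packings lift, so $\cd$ does not decrease in finite covers.

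\subsection{Rational hyperplanes}
A noncompact arithmetic lattice is commensurable with $O(q,\Z)$ for an isotropic integral form $q$ of signature $(n,1)$. We may therefore replace the orbifold $O$ in both theorems by a finite cover $M_0=\H^n/\Gamma_0$, where $\Gamma_0$ lies in the level three congruence subgroup. Then $M_0$ is an orientable manifold with torus cusps. From now on $\Gamma$ denotes a finite-index subgroup of $\Gamma_0$, and $P_w$ the stabilizer in $\Gamma$ of a cusp point $w$.

A hyperplane $H=e^\perp$ is \textit{rational} if $e$ can be chosen rational. Its stabilizer is then a lattice in $H$, whose cusp points are the cusp points of $\Gamma$ on the ideal boundary of $H$. We say that $H$ \textit{passes through} these points. Some rational hyperplane passes through each cusp point. A \textit{system} is a $\Gamma$-invariant set of rational hyperplanes with finitely many orbits. Systems are locally finite.

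Let $\cS$ be a system, and place a cusp point $w$, represented by a primitive integral vector, at $\infty$ in the upper half-space. The members of $\cS$ through $w$ are vertical and form finitely many $P_w$-orbits. Any other member $e^\perp$ is a hemisphere of radius proportional to $\sqrt{q(e)}/|\langle e,w\rangle|$, and these radii are bounded by integrality. So for any $R>0$ there is a $\Gamma$-invariant family of horoballs $V_w$, one at each cusp point, such that
\begin{itemize}
\item distinct horoballs are at distance greater than $R$;
\item a member of $\cS$ within distance $R$ of $V_w$ passes through $w$.
\end{itemize}
We call such a family \textit{adapted} to $(\cS,R)$. For $H\in\cS$, let $H^\circ$ be $H$ with the open horoballs removed. It is compact modulo $\Stab(H)$. If two members $H,H'$ meet, then so do $H^\circ$ and $H'^\circ$. It follows that the members of $\cS$ meeting $H$ form finitely many $\Stab(H)$-orbits. A subset of $\cS$ is \textit{$R$-separated} if $d(H^\circ,H'^\circ)>R$ for any two of its members.

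By a \textit{hypersurface} in $M=\H^n/\Gamma$ we mean the image $A$ of a system of pairwise disjoint hyperplanes, none of which has its sides exchanged by $\Gamma$. Its components are called \textit{walls}, and its cusps are called \textit{sheets}. We say that $A$ \textit{runs into} a cusp of $M$ if it has a sheet there. The sheets in one cusp are parallel and cyclically ordered. A co-oriented hypersurface is \textit{coherent} if, within each cusp, all its sheets are co-oriented in the same direction. This property passes to preimages in finite covers.

\subsection{Separability}
\begin{theorem}[\cite{BHW}, \cite{MM}]\label{thm:sep}
Let $S$ be a finite union of sets $g_0K_1g_1\cdots K_sg_s$, where $g_i\in\Gamma$ and the $K_i$ are geometrically finite subgroups of $\Gamma$. If $g\notin S$, then $g\notin NS$ for some normal subgroup $N$ of finite index.
\end{theorem}

For a single subgroup this is \cite[Corollary 1.12]{BHW}. The general case follows from \cite[Theorem 1.8]{MM}, since the cusp groups are abelian and the geometrically finite subgroups are the relatively quasiconvex ones \cite[Corollary 1.6]{Hru}. Cusp groups and finite-index subgroups of stabilizers of rational hyperplanes are geometrically finite. We will also use condition (QC-3) of \cite{Hru}: a subgroup $K$ is geometrically finite if, for some $x$, all geodesic segments with endpoints in $Kx$ stay, outside the horoballs, within a uniform distance of $Kx$.

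\begin{lemma}\label{lem:embed}
Let $H$ belong to a system with adapted horoballs, let $C$ be a finite-index subgroup of $\Stab(H)$ preserving its sides, and let $R>0$. For every small enough finite-index normal subgroup $N$ of $\Gamma$:
\begin{enumerate}[\normalfont(i)]
\item the stabilizer of $H$ in $NC$ is $C$, and the orbit $NH$ is $R$-separated;
\item the wall $H/C$ has at most one sheet in each cusp of $\H^n/NC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $H^\circ=CQ$ with $Q$ compact. Only finitely many $g\in\Gamma\setminus C$ satisfy $d(Q,gQ)\leq R$, and (i) holds once $NC$ avoids them. Let $w_1,\dots,w_k$ represent the cusps of $H/C$. If $w_j=gw_i$ with $i\neq j$, then $g\notin CP_{w_i}$. Once $g\notin NCP_{w_i}$, the points $w_i$ and $w_j$ are inequivalent under $NC$.
\end{proof}

In particular, given finitely many pairs of distinct members of a system, we can pass to a normal subgroup for which no translate of any of these pairs lies in a single orbit.

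The \textit{dual graph} of a hypersurface $A\subset M$ has a vertex for each component of $M\setminus A$ and an edge for each wall. The sheets in a cusp trace a closed edge path, its \textit{cusp path}. We call $A$ \textit{reduced} if consecutive sheets always lie on different walls, so that all cusp paths are cyclically reduced. By the previous paragraph, $A$ becomes reduced in a finite cover, and it stays so in further covers. Finally, a finite cover of the dual graph induces a cover of $M$ to which all walls and all components of $M\setminus A$ lift homeomorphically.

\section{Hypersurfaces running into every cusp}\label{sec:walls}

Theorem \ref{thm:walls} will follow by induction from a statement about two hypersurfaces, which may cross each other.

\begin{proposition}\label{prop:two}
Let $A$ and $B$ be hypersurfaces in $M=\H^n/\Gamma$, with $B$ coherent. Some finite cover of $M$ contains a hypersurface that runs into every cusp lying over a cusp into which $A$ or $B$ runs.
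\end{proposition}

We first thin out $A$. We then add one wall of $B$ and delete the walls of $A$ that cross it, in such a way that no cusp is lost. Finally we cut and reglue along $B$, so that the added walls are carried to all remaining cusps.

\subsection{Thinning out a hypersurface}
\begin{lemma}\label{lem:thin}
Let $\cA$ be the system of a hypersurface $A$, with adapted horoballs, and let $R>0$. There is an $R$-separated subset of $\cA$, invariant under a finite-index subgroup, that passes through the same cusp points as $\cA$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:embed} we may assume that $A$ is reduced and that each single orbit in $\cA$ is $R$-separated. A segment of length at most $R$ that starts outside the open horoballs meets at most $k$ members of $\cA$, for some constant $k$.

Take a finite cover of the dual graph, and the induced cover $M'$. Form an auxiliary graph whose vertices are the pairs $(c,D)$, where $D$ is a wall of $M'$ running into the cusp $c$. Join $(c,D)$ to $(c',D')$ if $D\neq D'$ and these two walls lie on a common edge path of length at most $k$. The degrees are bounded by a number $d$ that does not depend on the cover. Choose the cover with girth at least $2d$. Each cusp path then has at least $2d$ distinct edges.

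By Haxell's theorem \cite{Hax}, if the vertices of a graph of degree at most $d$ are partitioned into classes of size at least $2d$, one can pick a vertex from each class so that no two are adjacent. We partition according to $c$. The lifts of the walls that are picked form the required subset.
\end{proof}

\subsection{Planting one wall}
Let $\cA$ and $\cB$ be the systems of $A$ and $B$. We delete from $B$ any wall that it shares with $A$. Members of $\cA$ and $\cB$ cross at angles bounded below by some $\theta>0$. Put $\lambda=1+2/\sin\theta\geq3$.

By the local-to-global principle \cite[Chapter 3, Theorem 1.4]{CDP}, there is $R\geq2$ with the following property. If each subpath of length at most $R$ of a path in $\H^n$ is at most $\lambda$ times as long as the distance between its endpoints, then the path is a quasi-geodesic with uniform constants. Fix horoballs adapted to $(\cA\cup\cB,R)$. These choices remain valid when $\cA$ and $\Gamma$ shrink, so Lemma \ref{lem:thin} lets us make the following assumption.

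\begin{assumption}\label{ass}
The systems $\cA$ and $\cB$ have no common member, and $\cA$ is $R$-separated.
\end{assumption}

Fix $H\in\cB$. Given a finite-index subgroup $\Gamma_H$, call the members of $\Gamma_HH$ \textit{planted}, and call a member of $\cA$ \textit{blocked} if it crosses a planted hyperplane.

\begin{proposition}\label{prop:plant}
Under Assumption \ref{ass}, the subgroup $\Gamma_H$ can be chosen so that:
\begin{enumerate}[\normalfont(a)]
\item every cusp point on a member of $\cA$ lies on a planted hyperplane or on an unblocked member of $\cA$;
\item every cusp point on a member of $\cB$, and on no member of $\cA$, lies on a member of $\cB$ that is not planted and crosses no blocked hyperplane.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C=\Stab(H)$.

\textit{Step 1: property (b).} For $\Sigma\in\cB$, let $T(\Sigma)$ be the set of $g\in\Gamma$ such that $gH=\Sigma$ or some member of $\cA$ meets both $gH$ and $\Sigma$. It is a finite union of sets $\Stab(\Sigma)\Stab(D)\,yC$ with $D\in\cA$, and of at most one further coset $yC$.

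Place a cusp point $v$ as in (b) at $\infty$, and let $\rho$ bound the radii of the hemispheres in $\cA\cup\cB$. Let $\Sigma\in\cB$ pass through $v$, and let $g\in T(\Sigma)$. All members of $\cA$ are hemispheres, so $gH$ comes within Euclidean distance $2\rho$ of $\Sigma$. Moreover $gH$ is either parallel to $\Sigma$ or a hemisphere. So if $\Sigma,\Sigma'\in\cB$ pass through $v$ at Euclidean distance greater than $6\rho$, then $1\notin T(\Sigma')T(\Sigma)^{-1}$.

By Theorem \ref{thm:sep}, some finite-index normal subgroup $N$ misses $T(\Sigma')T(\Sigma)^{-1}$. Then $N$ cannot meet both $T(\gamma\Sigma)$ and $T(\gamma\Sigma')$, for any $\gamma\in\Gamma$. There are finitely many orbits of cusp points, so for $N$ small enough (b) holds whenever $\Gamma_H\leq NC$. By Lemma \ref{lem:embed} we may also assume that $NH$ is $R$-separated. Put $\Gamma_1=NC$.

\smallskip
\textit{Step 2: a quasiconvex union.} Let $U$ be the union of the following \textit{pieces}: the members of $\Gamma_1H$, the members of $\cA$ that cross them, and those horoballs in which two such hyperplanes cross. Let $Z$ be the component of $U$ containing $H$, and let $d_Z$ be its path metric. We claim that
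\begin{equation}\label{eq:local}
d_Z(x,y)\leq R\quad\Longrightarrow\quad d_Z(x,y)\leq\lambda\, d(x,y).
\end{equation}
This is clear if $x$ and $y$ lie in one piece. If they lie on two crossing hyperplanes of $Z$, then $x$ is within $d(x,y)/\sin\theta$ of their intersection, and \eqref{eq:local} follows.

Consider now any path in $Z$ of length at most $R$ from $x$ to $y$. Suppose that it meets no horoball piece. Then it changes hyperplanes only at crossing points outside all horoballs. Both families are $R$-separated, so all these points lie on the same pair of hyperplanes, and we are in one of the two cases above.

Suppose instead that it meets a horoball piece $V_w$. Then it meets no other horoball, and all the hyperplane pieces that it meets pass through $w$. They form two parallel families, transverse to each other. Two cases remain: one of $x,y$ lies in $V_w$, or they lie outside $V_w$ on distinct parallel hyperplanes. In the second case the Euclidean distance between these hyperplanes is at least twice the height of $\partial V_w$, because $R\geq2$. So in both cases the geodesic $[x,y]$ meets $V_w$. Moving vertically to $V_w$ and then across it gives $d_Z(x,y)\leq3\,d(x,y)$. This proves \eqref{eq:local}.

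By the choice of $R$, geodesics of $Z$ are uniform quasi-geodesics in $\H^n$. Thus $Z$ is quasi-isometrically embedded and quasiconvex.

Let $K$ be the stabilizer of $Z$ in $\Gamma_1$. The translates of $Z$ are disjoint and locally finite. Hence $K$ acts cocompactly on the part of $Z$ within any given distance of the complement of the horoballs. By (QC-3), $K$ is geometrically finite.

The members of $\Gamma_1H$ that are pieces of $Z$ form the orbit $KH$. Let $\cD$ be the set of members of $\cA$ that cross a member of $KH$. It consists of finitely many $K$-orbits, represented by $D_1,\dots,D_k$, and $K$ contains the stabilizer $K_i$ of $D_i$ in $\Gamma_1$.

\smallskip
\textit{Step 3: property (a).} Let $w$ be a cusp point on $D_i$ that lies on no member of $KH$. Then $Z\cap V_w$ consists only of members of $\cD$ through $w$, and these are disjoint. If there were two of them, we would find points on them, high up in $V_w$, with $d\to0$ and $d_Z\to\infty$. This contradicts Step 2. So any member $D_w\neq D_i$ of $\cA$ through $w$ lies outside $\cD$.

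Choose such a $D_w$ for each $i$ and for representatives $w$ of the finitely many $K_i$-orbits of such points. For each $j$, the set of $g\in\Gamma_1$ with $gD_j=D_w$ is empty or lies in a coset $gK\neq K$. By Theorem \ref{thm:sep}, there is a finite-index subgroup $\Gamma_H$, with $K\leq\Gamma_H\leq\Gamma_1$, that avoids these finitely many cosets. The blocked hyperplanes are those in $\Gamma_H\cD$, so no $D_w$ is blocked.

Finally, let $w$ be a cusp point on some $D\in\cA$. If $D$ is unblocked there is nothing to prove. Otherwise we translate by $\Gamma_H$ and assume that $D=D_i$. Then either $w$ lies on a member of $KH$, which is planted, or it is $K_i$-equivalent to a representative, and so lies on an unblocked hyperplane.
\end{proof}

Step 2 is a combination argument of the kind found in \cite{Git, BC}. Its purpose is to put finite-index subgroups of all the $\Stab(D_i)$ inside one separable subgroup, which leaves only finitely many cusps to examine in Step 3.

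\subsection{Regluing}
\begin{proof}[Proof of Proposition \ref{prop:two}]
We keep Assumption \ref{ass}. Let $H_1,\dots,H_r$ represent the walls of $B$. Let $\widehat M\to M$ be a finite regular cover whose group lies in every $\Gamma_{H_i}$, and let $\widehat A,\widehat B$ be the preimages of $A,B$. Put $E_0=\widehat A$. For $i\geq1$, let $E_i\subset\widehat M$ be the union of the planted walls and of the unblocked walls of $\widehat A$, with respect to $H_i$. Each $E_i$ is a hypersurface.

Let $X$ be the disjoint union of copies of $\widehat M$ numbered $0,\dots,r$, and let $E\subset X$ be equal to $E_i$ in copy $i$. Call a wall of $\widehat B$ in $X$ \textit{free} if it is not in $E$ and every wall of $\widehat A$ that crosses it is in $E$. In copy $0$ all walls of $\widehat B$ are free. Let $S$ be the union of the free walls. Proposition \ref{prop:plant} gives:
\begin{enumerate}
\item $E$ runs into every cusp of $X$ into which $\widehat A$ runs;
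\item $S$ runs into every cusp of $X$ into which $\widehat B$ runs and $\widehat A$ does not.
\end{enumerate}

Let $\Omega$ be the set of sheets of $S$. For $\omega\in\Omega$, let $\sigma(\omega)$ be the next sheet of $S$ in the same cusp, in the direction of the co-orientation. By coherence, $\sigma$ is a permutation. Call $\omega$ \textit{good} if a sheet of $E$ crosses $\omega$ or lies between $\omega$ and $\sigma(\omega)$.

Let $\Phi$ be the group of isometries of $S$ that commute with the projection to $B$. It preserves the co-orientation and the set $S\cap E=S\cap\widehat A$. Since $\widehat M\to M$ is regular, $\Phi$ is transitive on the elements of $\Omega$ over any given sheet of $B$.

We claim that for every $\omega\in\Omega$ there are $g_1,\dots,g_m\in\Phi$ such that
\[
g_m\sigma g_{m-1}\cdots\sigma g_1(\omega)\ \text{ is good.}
\]
Let $c$ be the cusp of $M$ below $\omega$. There is a cusp of $X$ over $c$ into which both $E$ and $S$ run. Indeed, if $A$ runs into $c$, take any cusp over $c$ in copy $0$. Otherwise choose $i$ such that the wall of $H_i$ runs into $c$, take a cusp over $c$ in copy $i$ into which a planted wall runs, and use (2). This cusp contains a good sheet $\omega'$. Now move $\omega$ into copy $0$ by an element of $\Phi$. There the powers of $\sigma$ visit sheets over every sheet of $B$ in $c$, in particular over the one below $\omega'$. A further element of $\Phi$ then takes us to $\omega'$. This proves the claim.

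Apply the claim to the elements of $\Omega$ one after another, each time starting from the position reached under the sequence built so far. We obtain a single sequence $g_1,\dots,g_L$ such that, for every $\omega$, one of the sheets $g_j\sigma\cdots\sigma g_1(\omega)$ with $1\leq j\leq L$ is good.

Cut $X$ along $S$, and take $L$ copies of the result, indexed modulo $L$. Each has an incoming and an outgoing boundary, as determined by the co-orientation. Glue the outgoing boundary of copy $j-1$ to the incoming boundary of copy $j$ by $g_j$. The resulting manifold $X'$ is a finite cover of $M$, and the copies of $E$ fit together to form a hypersurface $E'$.

A cusp of $X'$ that crosses the gluing locus passes through all $L$ copies in order. It therefore enters one of them at a good sheet, and $E'$ runs into it. Any other cusp of $X'$ is a copy of a cusp of $X$ into which $S$ does not run. If $A$ or $B$ runs into the cusp below it, then (2) and (1) show that $E'$ runs into it. Any component of $X'$ is the required cover.
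\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
For each cusp of $M_0$, choose a rational hyperplane through a cusp point over it. Lemma \ref{lem:embed} turns this hyperplane into a wall of a finite cover, with at most one sheet in each cusp. Such a wall is coherent. Let $M\to M_0$ be a finite regular cover dominating all these covers. The preimages of the walls, and their images under the deck group, are coherent hypersurfaces $B_1,\dots,B_s$ in $M$. Some $B_j$ runs into each cusp of $M$. Start with $A=B_1$, and apply Proposition \ref{prop:two} successively with the preimages of $B_2,\dots,B_s$.
\end{proof}

\section{The pinching blocks}\label{sec:blocks}

\subsection{Blocks and scales}
Fix a $\Gamma_0$-invariant family of disjoint horoballs, one at each cusp point, and call them \textit{standard}. A \textit{block} is a component of a finite cover of $M_0$ cut along a nonempty hypersurface, or the double of such a component along some, but not all, of its boundary walls. We call the cusps of a block its \textit{segments}.

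We only glue blocks by the identity map between two copies of the same wall. The standard horospheres then match, and each cusp $c$ of the resulting manifold is a union of segments. A neighborhood of $c$ has \textit{scale} $t$ if its boundary lies at signed distance $\log t$ from the standard horosphere, measured away from the cusp. Its volume is
\begin{equation}\label{eq:vol}
t^{n-1}\sum_{s\subset c}v(s),
\end{equation}
where $v(s)$ is the volume of the part of the standard horoball quotient that belongs to the segment $s$.

Suppose that a block contains a complete geodesic with both ends in a segment $s$, and that the standard horospheres at its two ends are at signed distance $\ell$. Then any neighborhood of a cusp containing $s$ has scale at most $e^{\ell/2}$, whatever is glued to the block. Every segment has such a geodesic. Indeed, the universal cover of a block is convex, and its group contains a lattice in a hyperplane and so fixes no point at infinity.

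\subsection{Pinching one cusp}
\begin{lemma}\label{lem:pinch}
Let $H$ be a rational hyperplane through a cusp point $v$, and let $\varepsilon>0$. There is a finite-index subgroup $\Gamma_2\leq\Gamma_0$ with the following property. For every finite-index subgroup $C\leq\Stab_{\Gamma_2}(H)$ that preserves the sides of $H$, there is an orientable block $G$, bounded by two copies of $\Sigma=H/C$, such that:
\begin{enumerate}[\normalfont(i)]
\item each sheet of one copy of $\Sigma$ is joined by a segment to the same sheet of the other copy;
\item any neighborhood of a cusp containing the segment at $v$ has scale less than $\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Place $v$ at $\infty$, with the standard horosphere at height one. Let $\rho$ bound the radii of the hemispheres in $\Gamma_0H$. Rational hyperplanes are dense, so there is a rational hemisphere $T$, disjoint from $H$, of radius greater than $\max(\rho,1/\varepsilon)$.

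The set of $g\in\Gamma_0$ such that $gT$ meets $H$ or passes through $v$ is a finite union of double cosets, and it does not contain $1$. By Theorem \ref{thm:sep} and Lemma \ref{lem:embed}, we can choose $\Gamma_2$ to avoid this set and so that $\Gamma_2T$ projects to a wall.

Given $C$, Lemma \ref{lem:embed} provides a finite cover of $\H^n/\Gamma_2$ in which $\Sigma$ is a wall with at most one sheet in each cusp. Cut this cover along $\Sigma$ and along the image of $\Gamma_2T$, which is disjoint from $\Sigma$. Let $Q$ be the component containing the positive side $\Sigma^+$ of $\Sigma$. Let $G$ be the double of $Q$ along $\partial Q\setminus\Sigma^+$.

A segment of $Q$ that starts on $\Sigma^+$ ends on the negative side of $\Sigma$ or on a translate of $T$. In the double it continues to the mirror image of its starting sheet. This proves (i).

No member of $\Gamma_2T$ passes through $v$, so the cusp at $v$ is cut only once and becomes a single segment of $Q$. Choose a member of $\Gamma_2T$ of largest radius $r$. Since $r>\rho$, the vertical ray above its highest point meets no other cutting hyperplane. It projects to a ray in $Q$ that meets $\partial Q\setminus\Sigma^+$ orthogonally. Its double is a geodesic of $G$ with both ends in the segment at $v$, and with $\ell=-2\log r$. The scale is therefore at most $1/r<\varepsilon$.
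\end{proof}

To \textit{insert} $G$ along a wall $\Sigma$ of a manifold, cut along $\Sigma$ and glue $G$ between the two sides. The result is again complete, connected and of finite volume. It is orientable if the original manifold is, because $G$ is a double. By (i), every old cusp persists as a single cusp. The only new cusps are segments in the interior of $G$.

\section{The interpolating families}\label{sec:families}

Fix $\varepsilon>0$. We construct sequences of manifolds whose cusp densities move in small steps from at least $\cd(O)$ to about $\varepsilon^{n-1}$ or less.

\subsection{The construction}
Let $M_1=\H^n/\Gamma_1$ be a finite cover of $M_0$ with a hypersurface running into every cusp, as in Theorem \ref{thm:walls}. Represent each of its sheets by a pair $(H,v)$, and apply Lemma \ref{lem:pinch}. Choose a finite-index normal subgroup $\Gamma$ of $\Gamma_1$ inside all the resulting groups $\Gamma_2$. Let $E$ be the preimage of the hypersurface in $M=\H^n/\Gamma$.

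Every region of $\H^n$ cut out by the lifts of $E$ has at least three boundary hyperplanes. Otherwise its ideal boundary would contain an open set, and hence a cusp point on no lift of $E$. So by Lemma \ref{lem:embed} we may take $\Gamma$ small enough that $E$ is reduced and that every vertex of its dual graph $\cG$ has degree at least three. Then $F=\pi_1(\cG)$ is a nonabelian free group, and every cusp path is nontrivial in $F$.

Translating by $\Gamma_1$, we obtain from Lemma \ref{lem:pinch} one block for each sheet of $E$. Together with the components of $M$ cut along $E$, these form a finite list of blocks. Below, $\kappa$ denotes constants that depend only on this list and on $\cG$.

Let $L$ be a large integer. Choose a finite quotient $F/F_1$ in which every cusp path has order at least $L$. Then $F_1$ has rank greater than $L$. Consider the quotient of $F$ by the subgroup generated by the squares in $F_1$, and let $m$ be its order. In this quotient the orders of the cusp paths at most double, so they lie between $L$ and $m/L$.

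Let $X_0\to M$ be the induced cover of degree $m$. It has $J\leq\kappa m/L$ cusps $c_1,\dots,c_J$, and each consists of at most $\kappa m/L$ segments. For each $j$, choose a sheet in $c_j$. Let $X_j$ be obtained from $X_{j-1}$ by inserting the block for that sheet along its wall. If several blocks are inserted along the same wall, we place them one after another. There are at most $\kappa$ of them, since a wall has at most $\kappa$ sheets.

Consequently each cusp of each $X_j$ has at most $\kappa m/L$ segments. By Section \ref{sec:blocks} there is a bound $t_0$, depending only on the list of blocks, on the scales of all cusp neighborhoods in all $X_j$. By \eqref{eq:vol},
\begin{equation}\label{eq:single}
\text{every cusp neighborhood in every $X_j$ has volume at most $\kappa m/L$.}
\end{equation}

\subsection{Cusp densities of the glued manifolds}
\begin{lemma}\label{lem:ends}
We have $\cd(X_0)\geq\cd(O)$ and $\cd(X_J)\leq\varepsilon^{n-1}+\kappa/L$.
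\end{lemma}
\begin{proof}
The first inequality holds because $X_0$ covers $O$. Consider a packing of $X_J$. Each of $c_1,\dots,c_J$ has scale less than $\varepsilon$, by Lemma \ref{lem:pinch}(ii). The standard neighborhoods in $X_0$ are disjoint, so the segments coming from $X_0$ contribute at most $\varepsilon^{n-1}\vol(X_0)$ to \eqref{eq:vol}. The inserted blocks have at most $\kappa J$ segments in all, each of scale at most $t_0$, and so they contribute at most $\kappa m/L$. Now divide by $\vol(X_J)\geq\vol(X_0)=m\vol(M)$.
\end{proof}

The next lemma uses the observation, also found in \cite[Section 3.3]{GMZZ}, that a cusp neighborhood which avoids the gluing locus survives the gluing.

\begin{lemma}\label{lem:step}
For $1\leq j\leq J$, we have $|\cd(X_j)-\cd(X_{j-1})|\leq\kappa/L$.
\end{lemma}
\begin{proof}
We first show that at most $\kappa$ members of a packing of any $X_i$ meet a given block. Choose $t_1<t_0$ so small that, in each block of the list, the parts of scale $t_1$ of the segments are embedded, disjoint, and meet the boundary only in their own sheets. They then fit together to form a packing of $X_i$ by neighborhoods $W_c$.

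Put $a=\log(t_0/t_1)$. If a neighborhood of $c$ meets the given block, then either $W_c$ meets that block, or the block is joined to $\partial W_c$ by a geodesic segment of length at most $a$. Such a segment goes at most distance $a$ into any $W_{c'}$, so it stays in fixed compact parts of the blocks. In these compact parts the boundary walls have collars of uniform width, so the segment visits at most $\kappa$ blocks. Each block has at most $\kappa$ neighbors and at most $\kappa$ segments. This leaves at most $\kappa$ possibilities for $c$.

Now let $X_j$ be obtained by inserting $G$ along $\Sigma$, so that $X_j\setminus G=X_{j-1}\setminus\Sigma$. Given a packing of $X_{j-1}$, discard the members that meet $\Sigma$. What remains is a packing of $X_j$. Conversely, a packing of $X_j$ gives one of $X_{j-1}$ after discarding the members that meet $G$. In both directions at most $\kappa$ members are lost, so \eqref{eq:single} gives
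\[
|\cv(X_j)-\cv(X_{j-1})|\leq\kappa m/L .
\]
The two volumes are at least $m\vol(M)$ and differ by at most $\kappa$. Since $m\geq L$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $X_j$ are connected orientable hyperbolic $n$-manifolds of finite volume. By Lemmas \ref{lem:ends} and \ref{lem:step}, every number in $[0,\cd(O)]$ lies within $\varepsilon^{n-1}+\kappa/L$ of some $\cd(X_j)$. Here $\kappa$ depends on $\varepsilon$ but not on $L$. Choose $\varepsilon$ small, and then $L$ large.
\end{proof}

\end{document}
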